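\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\na}{\nabla}
\newcommand{\del}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Wc}{\mathcal W}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[Cheng's conjecture for $C^2$ boundary]{Cheng's conjecture for strictly pseudoconvex domains with $C^2$ boundary}
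\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\C^n$ be a bounded strictly pseudoconvex domain whose boundary is only of class $C^2$. We prove that if the Bergman metric of $D$ is K\"ahler--Einstein, or merely has constant scalar curvature, then $D$ is biholomorphic to the unit ball. This removes the smoothness hypothesis from the theorems of Fu--Wong, Nemirovski--Shafikov and Huang--Xiao. In place of Fefferman's expansion and Chern--Moser theory, the proof uses moments of the Bergman representative map, together with kernel estimates obtained by the Kerzman--Stein--Ligocka method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove Cheng's conjecture under the least boundary smoothness for which strict pseudoconvexity has its classical meaning.

\begin{thm}\label{Thm::main}
Let $D$ be a bounded strictly pseudoconvex domain in $\C^n$, $n\ge2$, with $C^2$ boundary. The following are equivalent:
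\begin{enumerate}[(a)]
\item the Bergman metric of $D$ has constant scalar curvature;
\item the Bergman metric of $D$ is K\"ahler--Einstein;
\item $D$ is biholomorphic to the unit ball.
\end{enumerate}
\end{thm}

The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. For $C^\infty$ boundaries, (b)$\Rightarrow$(c) is the theorem of Huang and Xiao \cite{HX21}. The new point in Theorem \ref{Thm::main} is that no derivative of the boundary beyond the second is assumed.

A bounded strictly pseudoconvex domain carries two canonical complete K\"ahler metrics, the Bergman metric and the K\"ahler--Einstein metric of Cheng and Yau \cite{CY80}. Both exist when the boundary is $C^2$. Cheng \cite{Che79} conjectured that they agree only on the ball, and Yau \cite{Yau82} asked more generally which pseudoconvex domains have an Einstein Bergman metric. For smooth boundaries in $\C^2$, Cheng's conjecture was proved by Fu and Wong \cite{FW97} in the simply connected case and by Nemirovski and Shafikov \cite{NS06} in general. Huang and Xiao \cite{HX21} then settled all dimensions, and Sha \cite{Sha25} reduced constant scalar curvature to the Einstein case. Later work has relaxed strict pseudoconvexity while keeping smoothness. Savale and Xiao \cite{SX25} treat finite type domains in $\C^2$, and Hsiao, Huang and Li \cite{HHL26} treat pseudoconvex domains with real analytic boundary. For the analogous theorem about the Fefferman--Szeg\H o metric, the question of lowering the smoothness is raised in \cite[Question 1.3]{BF26}.

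The proofs for smooth strictly pseudoconvex domains read Chern--Moser invariants off Fefferman's expansion \cite{Fef74} and conclude that the boundary is spherical. These invariants involve four derivatives of the boundary when $n\ge3$ and six when $n=2$, so they are not defined in our setting. Smoothing the domain does not help, since it destroys the Einstein condition.

Our starting point is the following observation. Let $B(z,w)$ be the Bergman kernel, fix $w\in D$, and let $T$ be Bergman's representative map at $w$, which is built from $\dbar_w\log B(z,w)$. If the metric is Einstein, the Jacobian of $T$ is a constant multiple of $B(\cdot,w)$. The reproducing property then shows that the image of $T$, counted with multiplicity, has the same volume and the same second moment as the unit ball. Among sets of given volume the ball alone minimizes the second moment, so the image would be the ball if $T$ were injective. We do not know in advance that $T$ is injective, or even that it has no poles. We show instead that for $w$ near $bD$, a fixed piece of $bD$ around $w$ is mapped transversally to the rays from the origin, while the rest of $D$ contributes very little to the moments.

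To do this we need to control complex tangential derivatives of $B$ in both variables up to the boundary. Here we use the idea behind Shi's H\"older estimates \cite{Shi22}, which goes back to Kerzman--Stein \cite{KS78} and Ligocka \cite{Li84}. The Levi polynomial is almost Hermitian symmetric. Hence an explicit reproducing kernel is almost equal to its adjoint, and after integration by parts the difference can be treated as an error term. In \cite{Shi22} the boundary is at least $C^{3+\alpha}$ and the error is a compact operator. For a $C^2$ boundary it is only small at small scales, as in the $L^p$ theory of Lanzani and Stein \cite{LS12}, and we absorb it in a weighted norm.

Combining the second moment with the fourth gives our main estimate. We normalize the Bergman metric and measure its deviation from constant holomorphic sectional curvature by
\[
g_{i\bar j}=\frac1{n+1}\,\pa_i\pa_{\bar j}\log B(z,z),\qquad
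W_{i\bar jk\bar l}=R_{i\bar jk\bar l}+g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}.
\]
The sign of the curvature tensor $R$ is such that $W=0$ on the ball.

\begin{prop}\label{Prop::decay}
Let $D$ be as in Theorem \ref{Thm::main} and suppose that $g$ has constant scalar curvature. Then
\[
|W(w)|_g^2\le C\operatorname{dist}(w,bD)^{\,n+2+\frac1{2n}},\qquad w\in D .
\]
\end{prop}

This decay is fast enough for a Chern--Weil integration by parts to give $W\equiv0$, and Lu's theorem \cite{Lu66} then identifies $D$ with the ball. The Chern--Weil step follows the pattern of \cite{CO75,KO80,BE90}. The use of representative coordinates to recognize the ball goes back to \cite{Lu66}, and moment arguments were applied to Bergman metrics of constant holomorphic sectional curvature in \cite{HL23}.

Section 2 contains an integral estimate and the scaling of $D$ at the boundary. Section 3 proves the kernel estimates, which hold on every strictly pseudoconvex $C^2$ domain. Section 4 studies the representative map. Proposition \ref{Prop::decay} is proved in Section 5 and Theorem \ref{Thm::main} in Section 6.

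We write $A^2(D)$ for the Bergman space, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and $v_n=\pi^n/n!$ for the volume of the unit ball. For vectors, $\xi\cdot\bar\eta=\sum\xi_j\bar\eta_j$ and $\xi'=(\xi_1,\dots,\xi_{n-1})$. The constants in $\lesssim$ and $\approx$ do not depend on the points involved. The symbol $\ve(\cdot)$ denotes a bounded nondecreasing function with $\ve(t)\to0$ as $t\to0$, which may change from line to line.

\section{Preliminaries}

Fix a $C^2$ defining function $\rho$ of $D$ that is strictly plurisubharmonic near $\ov D$, and put $\del=-\rho$ on $\ov D$. Subscripts on $\rho$ denote complex derivatives. For $z,\zeta\in\ov D$ let
\[
\dd(z,\zeta)=\del(z)+\del(\zeta)+|z-\zeta|^2+\Big|\sum\rho_j(z)(\zeta_j-z_j)\Big| .
\]
Since $\pa\rho$ is Lipschitz and does not vanish on $bD$, we have the standard estimates
\begin{equation}\label{d_facts}
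\dd(z,\zeta)\approx\dd(\zeta,z),\qquad \dd(z,w)\lesssim\dd(z,\zeta)+\dd(\zeta,w),\qquad
\int_{\dd(z,\cdot)<t}\del^\alpha\,dV\lesssim t^{n+1+\alpha}\quad(\alpha\ge0).
\end{equation}
For $z$ near $bD$ put $z_s=z-s\na\rho(z)/|\na\rho(z)|$. There is $s_0>0$ such that for $0\le s\le s_0$,
\begin{equation}\label{normal}
\del(z_s)\approx\del(z)+s,\qquad \dd(z_s,w)\approx\dd(z,w)+s .
\end{equation}
If $\xi$ is a unit vector with $\pa\rho(z)\xi=0$, then $\rho(z_s+\lambda\xi)=\rho(z_s)+O(s|\lambda|+|\lambda|^2)$. So \eqref{normal} remains true with $z_s+\lambda\xi$ in place of $z_s$ when $|\lambda|\le c(\del(z)+s)^{1/2}$. We call these the \emph{tangential discs} at $z_s$.

\begin{lemma}\label{Lem::int}
Let $\alpha\ge0$, $e>0$ and $0\le b<n+1+\alpha$. Then for $z,w\in D$,
\[
\int_D\frac{\del(\zeta)^\alpha\,dV(\zeta)}{\dd(z,\zeta)^{n+1+\alpha+e}\,\dd(\zeta,w)^b}\lesssim\del(z)^{-e}\,\dd(z,w)^{-b}.
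\]
\end{lemma}

\begin{proof}
On the set where $\dd(\zeta,w)\ge c\,\dd(z,w)$, decompose dyadically in $\dd(z,\zeta)\ge\del(z)$ and use \eqref{d_facts}. On the remaining set $\dd(z,\zeta)\gtrsim\dd(z,w)$ if $c$ is small, and a dyadic decomposition in $\dd(\zeta,w)$ gives the bound $\dd(z,w)^{-e-b}$.
\end{proof}

The Levi polynomial at $z\in D$ is
\[
\Psi_z(\zeta)=\del(z)-\sum\rho_j(z)(\zeta_j-z_j)-\frac12\sum\rho_{jk}(z)(\zeta_j-z_j)(\zeta_k-z_k).
\]
Taylor's formula gives, uniformly in $z$,
\begin{equation}\label{taylor}
2\RE\Psi_z(\zeta)=\del(z)-\rho(\zeta)+\sum\rho_{j\bar k}(z)(\zeta_j-z_j)\ov{(\zeta_k-z_k)}+o(|\zeta-z|^2).
\end{equation}
Hence there is $r_1>0$ such that $|\Psi_z(\zeta)|\approx\dd(z,\zeta)$ for $\zeta\in\ov D$ with $|\zeta-z|\le r_1$.

Next we describe the scaling at a point $w\in D$ near $bD$. Let $X_1,\dots,X_{n-1}$ be a basis of $\ker\pa\rho(w)$ that is orthonormal for the Levi form. Let $X_n$ be the normal vector with $\pa\rho(w)X_n=-1$. Write $z-w=\sum y_jX_j$, and for $t\ge\del(w)$ set
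\[
\Lambda^t(z)=\Big(\frac{y'}{\sqrt t},\ \frac{\Psi_w(z)-\del(w)/2}{t}\Big).
\]
This map is biholomorphic on a ball of fixed radius about $w$, and $\Lambda^t(w)=(0,\del(w)/2t)$. With $Z=\Lambda^t(z)$ and $U=\Lambda^t(u)$, put
\[
\rho^t(Z)=\frac{\rho(z)}t,\qquad B^t(Z,U)=\frac{B(z,u)}{|\det(\Lambda^t)'(w)|^2}.
\]
Here $|\det(\Lambda^t)'(w)|^2\approx t^{-n-1}$. The model is the Siegel domain $\Sigma=\{\rho^0<0\}$, where
\[
\rho^0(Z)=|Z'|^2-2\RE Z_n,\qquad B^0(Z,U)=v_n^{-1}\big(Z_n+\ov U_n-Z'\cdot\ov{U'}\big)^{-n-1}.
\]

\begin{lemma}\label{Lem::scale}
As $t\to0$, uniformly for $\del(w)\le t$, we have $\rho^t\to\rho^0$ in $C^1_{loc}(\C^n)$, and $B^t\to B^0$ locally uniformly on $\Sigma\times\Sigma$ with all derivatives.
\end{lemma}

\begin{proof}
On bounded sets of $Z$ we have $|y'|\lesssim t^{1/2}$ and $|y_n|\lesssim t$. The first claim follows from \eqref{taylor} and the corresponding expansion of $\na\rho$. H\"ormander's theorem \cite[Theorem 3.5.1]{Hor65}, which requires only a $C^2$ boundary, states that as $z\to bD$,
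\[
B(z,z)=(1+o(1))\,v_n^{-1}\,\del(z)^{-n-1}\left|\det\begin{pmatrix}\rho&\rho_j\\ \rho_{\bar k}&\rho_{j\bar k}\end{pmatrix}(z)\right| .
\]
By the choice of the $X_j$, the last factor at $w$ is $(1+o(1))t^{n+1}|\det(\Lambda^t)'(w)|^2$. Thus $B^t(Z,Z)\to B^0(Z,Z)$ locally uniformly. Since $|B^t(Z,U)|^2\le B^t(Z,Z)B^t(U,U)$, the kernels form a normal family of holomorphic functions of $(Z,\ov U)$. Any limit is determined by its values on the diagonal.
\end{proof}

The following consequences are well known; see \cite{Kle78,KY96}. We denote by $\Gamma$ the array of Christoffel symbols of $g$ in the standard coordinates of $\C^n$, regarded as a tensor.

\begin{cor}\label{Cor::bdy}
As $w\to bD$, the following hold.
\begin{enumerate}[(i)]
\item The vectors $\wt e_j=\del(w)^{1/2}X_j$ $(j<n)$ and $\wt e_n=\del(w)X_n$ are $g(w)$-orthonormal up to $o(1)$.
\item $\det g(w)/(v_nB(w,w))\to1$ and $|W(w)|_g\to0$.
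\item $|d\log\del|_g$, $|d\log B(z,z)|_g$ and $|\Gamma|_g$ remain bounded at $w$.
\end{enumerate}
In particular $g$ is complete, and its volume form is comparable to $\del^{-n-1}dV$.
\end{cor}

\begin{proof}
Apply Lemma \ref{Lem::scale} with $t=\del(w)$ at the point $(0,\frac12)$, where the model metric is the identity matrix. For $\Gamma$, note that Christoffel symbols transform tensorially under affine maps. The affine coordinates $(y'/\sqrt t,y_n/t)$ differ from $\Lambda^t$ by a translation and by quadratic terms with bounded coefficients.
\end{proof}

\section{Estimates of the kernel}

Fix $\gm\in(\frac12,1)$. No curvature assumption is made in this section. In the first two statements we suppose that $\rho$ is $C^\infty$. The constants and the function $\ve$ will be uniform as long as $\rho$ ranges over a sequence converging in $C^2$ to our given defining function.

\begin{lemma}\label{Lem::KSL}
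For each $z\in D$ near $bD$ there is a function $G_z$, holomorphic near $\ov D$, with
\begin{equation}\label{G_est}
|G_z|\lesssim\dd^{-n-2},\qquad|\na G_z|\lesssim\dd^{-n-3},\qquad \text{where }\dd=\dd(z,\cdot),
\end{equation}
such that every holomorphic $f\in C^1(\ov D)$ satisfies
\begin{equation}\label{KSL}
|\na f(z)|\lesssim|\langle f,G_z\rangle|+\int_D\ve(\dd)\frac{\del^2|\na f|}{\dd^{n+3}}\,dV+\int_D\frac{\del\,|f|}{\dd^{n+2}}\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_z$ be a smooth radial cut-off equal to $1$ for $|\zeta-z|\le r_1/2$ and to $0$ for $|\zeta-z|\ge r_1$. By \eqref{taylor}, $\RE\Psi_z\ge c>0$ on the part of $\supp\dbar\chi_z$ lying in a fixed pseudoconvex neighborhood of $\ov D$. Solve $\dbar v_z=\Psi_z^{-n-2}\dbar\chi_z$ there by H\"ormander's theorem. Interior estimates give $\|v_z\|_{C^1(\ov D)}\lesssim1$. Then $G_z=\chi_z\Psi_z^{-n-2}-v_z$ satisfies \eqref{G_est}.

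Let $N$ be a $(1,0)$ vector field with $N\rho=1$ near $bD$ and with coefficients bounded in $C^1$. Since $N\Psi_z=-1+O(|\zeta-z|)$,
\begin{equation}\label{NG}
NG_z=(n+2)\Psi_z^{-n-3}+O(\dd^{-n-5/2}),\qquad|\zeta-z|\le r_1/2 .
\end{equation}

We compare $\ov{NG_z}$ with a reproducing kernel. Put
\[
H_j(\zeta)=\chi_z\Big(\rho_j(\zeta)-\frac12\sum_k\rho_{jk}(z)(\zeta_k-z_k)\Big)+(1-\chi_z)\ov{(\zeta_j-z_j)},\qquad
\Phi=\sum H_j(\zeta_j-z_j)-\rho .
\]
Expand $\rho_j$ to first order and $\rho$ to second order at $z$. The Levi form cancels, and we obtain the $C^2$ version of the Kerzman--Stein symmetry:
\begin{equation}\label{cancel}
\sum_j\Big(\rho_j(\zeta)-\frac12\sum_k\rho_{jk}(z)(\zeta_k-z_k)\Big)(\zeta_j-z_j)-\rho(\zeta)=\ov{\Psi_z(\zeta)}+o(|\zeta-z|^2).
\end{equation}
If $r_1$ is small, it follows that $\RE\Phi>0$ and $|\Phi|\approx\dd$ on $\ov D$. The weighted Cauchy--Fantappi\`e formula \cite{BA82} at the fixed point $z$ therefore gives, for holomorphic $u\in C(\ov D)$,
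\[
u(z)=\int_Du\,\frac{\rho^2\,\eta}{\Phi^{n+3}}\,dV,\qquad\eta=c_n\det\begin{pmatrix}\rho&H_j\\ \rho_{\bar k}&\pa_{\bar k}H_j\end{pmatrix}.
\]
(This is the Cauchy--Fantappi\`e formula at $(z,0)$ for the domain $\{\rho(\zeta)+|\lambda|^2<0\}\subset\C^{n+3}$ and the section $(H,\bar\lambda)$.) The function $\eta$ is bounded and $|\eta(\zeta)-\eta(z)|\le\ve(|\zeta-z|)$. By \eqref{NG} and \eqref{cancel},
\[
\Big|\frac{\eta}{\Phi^{n+3}}-\frac{\eta(z)}{n+2}\,\ov{NG_z}\Big|\le\ve(\dd)\,\dd^{-n-3}\quad\text{on }D.
\]
Take $u=\pa_jf$ and write $G=G_z$. It remains to bound $\int\rho^2\,\pa_jf\,\ov{NG}$ by the right side of \eqref{KSL}.

Split $\pa_j=\rho_jN+L_j$. The field $L_j$ is of type $(1,0)$, has coefficients bounded in $C^1$, and kills $\rho$ near $bD$. Also $L_j(\ov{NG})=O(|\na G|)$, because $G$ is holomorphic. Integration by parts gives
\[
\int_D\rho^2L_jf\,\ov{NG}=O\Big(\int_D\del^2|f||\na G|\Big).
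\]
In the remaining term we may replace $\rho_j$ by the constant $\rho_j(z)$, at the cost of $O(\int\dd^{1/2}\del^2|\na f||\na G|)$. Finally we integrate by parts twice in the normal direction, in the manner of Bell \cite{Bel81}. We use $N\ov G=0$, $\ov N(Nf)=O(|\na f|)$, and $N\rho=\ov N\rho=1$ near $bD$:
\begin{align*}
\langle f,G\rangle&=-\int_D\rho\,Nf\,\ov G+O\Big(\int_D\del|f||G|\Big)\\
&=\frac12\int_D\rho^2Nf\,\ov{NG}+O\Big(\int_D\del|f||G|+\del^2|\na f||G|\Big).
\end{align*}
By \eqref{G_est} and $\del\le\dd$, all the errors are of the form allowed in \eqref{KSL}.
\end{proof}

\begin{prop}\label{Prop::apriori}
Let $\gm<b<n+2+\gm$. There is a compact set $\Kc\subset D$ with the following property. Let $w\in D$ and $p(z)=\del(z)^{\gm-1}\dd(z,w)^{-b}$. Let $f\in C^1(\ov D)$ be holomorphic, with $|\langle f,G_z\rangle|\le p(z)$ for all $z$ near $bD$ and $|f|\le1$ on $\Kc$. Then
\[
|\na f(z)|\lesssim p(z),\qquad|f(z)|\lesssim\dd(z,w)^{\gm-b},\qquad z\in D .
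\]
\end{prop}

\begin{proof}
The number $A=\sup|\na f|/p$ is finite, since $p\gtrsim1$. Take $\Kc$ large enough to contain all the points $z_{s_0}$ and all points outside the collar where they are defined. Integrating along $s\mapsto z_s$ and using \eqref{normal}, we get
\begin{equation}\label{f_size}
|f(z)|\lesssim(A+1)\,\dd(z,w)^{\gm-b}.
\end{equation}
Let $\theta=(1-\gm)/2$. For $0<t_0<1$ we have $\ve(t)\le\ve(t_0)+C(t/t_0)^\theta$. Lemma \ref{Lem::int}, with $\alpha=1+\gm$ and with $e=2\theta$ and $e=\theta$, bounds the first integral in \eqref{KSL} by
\[
CA\big(\ve(t_0)+(\del(z)/t_0)^\theta\big)\,p(z).
\]
For the second integral use \eqref{f_size} and Lemma \ref{Lem::int} with $\alpha=1$, $e=\theta$, and $b-\gm$ in place of $b$. The result is at most $C(A+1)\del(z)^\theta p(z)$.

Choose first $t_0$ and then $\del_0$ small. For $\del(z)\le\del_0$ we obtain $|\na f(z)|\le(C+A/2)p(z)$. Enlarge $\Kc$ to contain $\{\del\ge\del_0/2\}$. For $\del(z)\ge\del_0$, Cauchy's estimate gives $|\na f(z)|\le C'p(z)$. Hence $A\lesssim1$.
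\end{proof}

We now return to a $C^2$ defining function.

\begin{prop}\label{Prop::kernel}
For $z,w\in D$ and $\dd=\dd(z,w)$,
\[
|B|\lesssim\dd^{-n-1},\qquad|\na_zB|\lesssim\del(z)^{\gm-1}\dd^{-n-1-\gm},\qquad
|\na_z\na_{\bar w}B|\lesssim\del(z)^{\gm-1}\del(w)^{\gm-1}\dd^{-n-1-2\gm}.
\]
\end{prop}

\begin{proof}
Exhaust $D$ by an increasing sequence of smooth domains whose defining functions converge to $\rho$ in $C^2$. Their Bergman kernels converge locally uniformly to $B$ \cite{Ram67}. So it suffices to prove the estimates for smooth $\rho$, with uniform constants. In that case $B(\cdot,w)$ and its $\bar w$-derivatives belong to $C^\infty(\ov D)$ \cite{Ker72}. Fix a compact set $\Kc$ that works in Proposition \ref{Prop::apriori} for both $b=n+1+\gm$ and $b=n+1+2\gm$.

Let $f=B(\cdot,w)$ and $b=n+1+\gm$. Then $|\langle f,G_z\rangle|=|G_z(w)|\lesssim\dd^{-n-2}\lesssim p(z)$. If $w\in\Kc$, then $f$ is bounded on $\Kc$, so the first two estimates hold for $w\in\Kc$. By the symmetry of $B$, this gives
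\begin{equation}\label{interior}
|B(z,w)|\lesssim1,\qquad|\na_{\bar w}B(z,w)|\lesssim\del(w)^{\gm-1},\qquad z\in\Kc,\ w\in D .
\end{equation}
Now Proposition \ref{Prop::apriori} applies for every $w$ and yields the first two estimates.

For the third, let $f=\del(w)^{1-\gm}\pa_{\bar w_k}B(\cdot,w)$ and $b=n+1+2\gm$. This function is bounded on $\Kc$ by \eqref{interior}, and
\[
|\langle f,G_z\rangle|=\del(w)^{1-\gm}|\pa_kG_z(w)|\lesssim\del(w)^{1-\gm}\dd^{-n-3}\lesssim p(z).\qedhere
\]
\end{proof}

Since $\gm>\frac12$, complex tangential derivatives suffer no loss at the boundary. To state this, fix $z$ and $w$. Let $L$ be the identity or the holomorphic derivative in the first variable along a constant unit vector in $\ker\pa\rho(z)$. Put $|L|=0$ or $|L|=\frac12$ accordingly. Define $L'$ and $|L'|$ in the same way, using antiholomorphic derivatives in the second variable and $\ker\pa\rho(w)$.

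\begin{cor}\label{Cor::tang}
With $\dd=\dd(z,w)$, we have at the point $(z,w)$
\begin{equation}\label{tang}
\begin{gathered}
|LL'B|\lesssim\dd^{-n-1-|L|-|L'|},\\
|\na_zL'B|\lesssim\del(z)^{\gm-1}\dd^{-n-1-\gm-|L'|},\qquad|L\na_{\bar w}B|\lesssim\del(w)^{\gm-1}\dd^{-n-1-\gm-|L|}.
\end{gathered}
\end{equation}
If $\dd$ is small and $s=\epsilon\dd$ with $0<\epsilon<1$, then
\begin{equation}\label{shift}
\begin{aligned}
|LL'B(z,w)-LL'B(z_s,w_s)|&\lesssim\epsilon^{\gm-\frac12}\,\dd^{-n-1-|L|-|L'|},\\
|L\na_{\bar w}B(z,w)-L\na_{\bar w}B(z_s,w)|&\lesssim\epsilon^{\gm-\frac12}\,\del(w)^{\gm-1}\dd^{-n-1-\gm-|L|}.
\end{aligned}
\end{equation}
\end{cor}

\begin{proof}
Suppose that both points are near $bD$. (For a point away from $bD$, Cauchy's estimate replaces the integration in that variable.) Proposition \ref{Prop::kernel} and Cauchy's estimate on tangential discs give
\begin{equation}\label{mixed}
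|\na_z\na_{\bar w}LL'B(z_s,w_{s'})|\lesssim\frac{(\del(z)+s)^{\gm-1-|L|}(\del(w)+s')^{\gm-1-|L'|}}{(\dd+s+s')^{n+1+2\gm}} .
\end{equation}
Integrate from $s'$ up to $s_0$. The value at $s_0$ is controlled by the second estimate of Proposition \ref{Prop::kernel} and Cauchy's estimate. Since $\gm>|L'|$, we get
\[
|\na_zLL'B(z_s,w_{s'})|\lesssim(\del(z)+s)^{\gm-1-|L|}(\dd+s+s')^{-n-1-\gm-|L'|},
\]
and likewise with the variables exchanged. These two bounds contain the second line of \eqref{tang}. Integrating over $[0,s_0]$ gives its first line, and integrating over $[0,\epsilon\dd]$ gives the first line of \eqref{shift}. The second line of \eqref{shift} follows by integrating \eqref{mixed} in $s$, with $L'$ the identity and $s'=0$.
\end{proof}

We can now extend Lemma \ref{Lem::scale} up to the boundary.

\begin{lemma}\label{Lem::conv}
Consider a sequence of triples $(z,w,t)$ with $z,w\in D$, $\del(w)\le t\approx\dd(z,w)$ and $t\to0$. Let $\Lambda^t$ be the scaling at $w$. Suppose that $\Lambda^t(z)$ converges and that $\tau:=\del(w)/t\to\tau_0$. Let $\xi$ be a convergent sequence of vectors in the kernel of $\pa\rho^t$ at $\Lambda^t(z)$. Then for $j<n$ the values of
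\[
B^t,\qquad\pa_\xi B^t,\qquad\pa_{\ov U_j}B^t,\qquad\pa_\xi\pa_{\ov U_j}B^t
\]
at $(\Lambda^t(z),\Lambda^t(w))$ converge to the corresponding values for $B^0$. For $j=n$ the last two quantities are $O(\tau^{\gm-1})$, and they converge in the same way if $\tau_0>0$.
\end{lemma}

\begin{proof}
The vectors $\xi$ and $\pa/\pa U_j$ $(j<n)$ pull back to complex tangential vectors of length $O(t^{1/2})$ at $z$ and $w$. The vector $\pa/\pa U_n$ pulls back to $tX_n$. So the bound for $j=n$ is the last estimate in \eqref{tang}.

Let $j<n$, and move $z,w$ to $z_s,w_s$ with $s=\epsilon\,\dd(z,w)$. By \eqref{shift}, the four quantities change by $O(\epsilon^{\gm-1/2})$. The scaled points move by $O(\epsilon)$ and the scaled vectors by $o(1)$. For fixed $\epsilon$ the new scaled points stay in a compact subset of $\Sigma$, where Lemma \ref{Lem::scale} applies. Now let $\epsilon\to0$. The kernel $B^0$ is smooth near the limit point, because the expression $Z_n+\ov U_n-Z'\cdot\ov{U'}$ equals $\Psi_w(z)/t$ at $(\Lambda^t(z),\Lambda^t(w))$, and this has modulus $\approx1$.

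If $j=n$ and $\tau_0>0$, move only $z$ and use the second line of \eqref{shift}.
\end{proof}

\section{Estimates of the representative map}

From now on we assume that $g$ has constant scalar curvature. The next lemma is known; compare \cite{FW97,Sha25}.

\begin{lemma}\label{Lem::MA}
All traces of $W$ vanish, and wherever $B(z,w)\ne0$,
\begin{equation}\label{MA}
\det\Big(\frac1{n+1}\,\pa_{z_i}\pa_{\bar w_j}\log B(z,w)\Big)=v_nB(z,w).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\det g/(v_nB)$ on the diagonal. The Ricci tensor is $-(n+1)g_{i\bar j}-\pa_i\pa_{\bar j}\log J$, so $\Delta_g\log J$ is constant. By Corollary \ref{Cor::bdy}(ii), both $\Delta_g\log J$ and $\log J$ tend to $0$ at $bD$. The maximum principle gives $J\equiv1$. Thus the Ricci tensor is $-(n+1)g$, which means that $W$ is trace free. After multiplication by $B^{2n}$, both sides of \eqref{MA} are holomorphic in $(z,\bar w)$ on $D\times D$, and they agree on the diagonal.
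\end{proof}

Fix $w$ near $bD$. In this section and the next we abbreviate $\del=\del(w)$ and $\si(z)=\dd(z,w)$. Let
\[
\wt E_j(z)=\frac1{n+1}\,\frac{\dbar_wB(z,w)(\ov{\wt e_j})}{B(z,w)},\qquad\wt T=\wt E-\wt E(w).
\]
By Corollary \ref{Cor::bdy}(i), there is a $g(w)$-orthonormal basis $e_j$ whose transition matrix to the $\wt e_j$ tends to the identity as $\del\to0$. Define $E$ by the same formula with $e_j$ in place of $\wt e_j$. Then $E=M\wt E$ for a constant matrix $M=I+o(1)$. Put
\[
a=-E(w),\qquad T=a+E=M\wt T,\qquad f_0=\frac{B(\cdot,w)}{\sqrt{B(w,w)}},\qquad d\mu=|f_0|^2\,dV .
\]
The map $T$ is the \emph{representative map} at $w$. It is meromorphic on $D$, but $E_jf_0$ and $T_jf_0$ belong to $A^2(D)$. The measure $\mu$ has total mass $1$. By Lemma \ref{Lem::scale}, $a\to(0,\dots,0,1)$ as $\del\to0$. By \eqref{tang}, on all of $D$,
\begin{equation}\label{E_size}
|f_0|\lesssim\frac{\del^{\frac{n+1}2}}{\si^{n+1}},\qquad
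|\wt E'f_0|\lesssim\Big(\frac\del\si\Big)^{\frac12}\frac{\del^{\frac{n+1}2}}{\si^{n+1}},\qquad
|\wt E_nf_0|\lesssim\Big(\frac\del\si\Big)^{\gm}\frac{\del^{\frac{n+1}2}}{\si^{n+1}} .
\end{equation}

\begin{lemma}\label{Lem::moments}
If $\del$ is small, then the following hold.
\begin{enumerate}[(i)]
\item $|\det T'|^2=v_n|f_0|^2$ wherever $f_0\neq0$.
\item $\int_D|T|^2\,d\mu=\frac n{n+1}$.
\item If $f_{ij}\in A^2(D)$ and $f_{ij}=T_iT_jf_0+O(|z-w|^3)$ near $w$ for $1\le i,j\le n$, then
\[
|W(w)|_g^2\lesssim\sum_{i,j}\|f_{ij}\|^2-\frac n{n+2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{MA}, $\det T'=v_nB(\cdot,w)\,\ov{\det(e_1,\dots,e_n)}$. Moreover
\[
|\det(e_1,\dots,e_n)|^{-2}=\det g(w)=v_nB(w,w).
\]

(ii) We have $T(w)=0$, and $T'(w)$ sends the $e_j$ to the standard basis. Use $\xi=T(z)$ and $\eta=T(u)$ as coordinates near $w$. For $f\in A^2(D)$ let $\hat f=f/f_0$, as a function of $\xi$. The space of these germs has the reproducing kernel
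\[
\hat B(\xi,\eta)=\frac{B(z,u)}{f_0(z)\ov{f_0(u)}} .
\]
By the definitions, $\hat B(\xi,0)=1$ and $\pa_{\bar\eta_j}\hat B(\xi,0)=(n+1)\xi_j$. Therefore
\[
\pa_j\hat f(0)=(n+1)\langle f,T_jf_0\rangle .
\]
Taking $f=T_jf_0$ gives $\|T_jf_0\|^2=1/(n+1)$.

(iii) The function $(n+1)^{-1}\log\hat B$ is a potential for $g$. By the formulas above and Hermitian symmetry, each of its Taylor terms other than $\xi\cdot\bar\eta$ has degree at least two in both $\xi$ and $\bar\eta$. Its term of bidegree $(2,2)$ is therefore
\[
-\tfrac14R(\xi,\bar\eta,\xi,\bar\eta)=\tfrac12(\xi\cdot\bar\eta)^2-\tfrac14W(\xi,\bar\eta,\xi,\bar\eta).
\]
Exponentiating, we find that the term of bidegree $(2,2)$ in $\hat B$ is
\begin{equation}\label{22}
c\Big((\xi\cdot\bar\eta)^2-\frac{W(\xi,\bar\eta,\xi,\bar\eta)}{2(n+2)}\Big),\qquad c=\frac{(n+1)(n+2)}2 .
\end{equation}

Let $\mathcal Q$ be the space of quadratic forms in $\xi$, with the inner product whose reproducing kernel is $(\xi\cdot\bar\eta)^2$. Let $\pi:A^2(D)\to\mathcal Q$ send $f$ to the quadratic part of $\hat f$. By \eqref{22}, $\pi\pi^*=c(I-S)$, where $S$ is self-adjoint,
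\[
\tr S=0,\qquad\tr S^2=\frac{|W(w)|_g^2}{4(n+2)^2}.
\]
For small $\del$ we have $\|S\|\le\frac12$. Every $f$ satisfies $\|f\|^2\ge\big((\pi\pi^*)^{-1}\pi f,\pi f\big)_{\mathcal Q}$, and the $n^2$ forms $\pi f_{ij}=\xi_i\xi_j$ are a Parseval frame of $\mathcal Q$. Hence
\[
\sum\|f_{ij}\|^2\ge\frac1c\tr(I-S)^{-1}=\frac1c\Big(\dim\mathcal Q+\tr S+\tr\big(S^2(I-S)^{-1}\big)\Big)\ge\frac n{n+2}+\frac{\tr S^2}{2c}.\qedhere
\]
\end{proof}

Where $f_0\ne0$, let $Y=(T')^{-1}T=(\wt T')^{-1}\wt T$. This holomorphic vector field is the pull-back of the radial field $\sum\xi_j\pa/\pa\xi_j$. Part (iii) of the next proposition is our substitute for the injectivity of $T$.

\begin{prop}\label{Prop::geom}
There is $r>0$ such that for all small $\del$ the following hold on $\{z\in D:|z-w|\le2r\}$.
\begin{enumerate}[(i)]
\item $|f_0|\approx\del^{\frac{n+1}2}\si^{-n-1}$. The map $T$ is locally biholomorphic and vanishes only at $w$.
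\item $|E|\lesssim(\del/\si)^{1/2}$ and $|\na T(z)|\lesssim(\del/\si)^{1/2}\,\del(z)^{\gm-1}\si^{-\gm}$. In particular $T$ extends continuously to $bD$.
\item If $\del(z)\le r\del$, then $\frac12\le|T(z)|^2\le2$ and $\RE(Y\rho)(z)\approx\si(z)^2/\del$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) follows from (i), \eqref{tang} and Proposition \ref{Prop::kernel} by the quotient rule.

Since $\si\lesssim\del+|z-w|$, it suffices to check (i) and (iii) along sequences of pairs $(z,w)$ with $t:=\si(z)\to0$. For (iii) we may also assume $\del(z)/\del\to0$. Pass to a subsequence along which $\Lambda^t(z)\to Z$ and $\tau=\del/t\to\tau_0$. Put $\phi=Z_n+\tau_0/2$, so that $|\phi|\approx1$.

By Lemma \ref{Lem::conv}, $B^t\to v_n^{-1}\phi^{-n-1}$ at $(\Lambda^t(z),\Lambda^t(w))$. This gives the size of $f_0$, and $T$ is locally biholomorphic by Lemma \ref{Lem::moments}(i). Let
\begin{equation}\label{F_def}
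F_j=\frac1{n+1}\,\pa_{\ov U_j}\log B^t(\cdot,U)\big|_{U=\Lambda^t(w)},\qquad\text{so that}\quad\wt E=(\sqrt\tau F',\tau F_n)\circ\Lambda^t .
\end{equation}
The corresponding map for $B^0$ is $(Z'/\phi,-1/\phi)$. Lemma \ref{Lem::conv} gives
\begin{equation}\label{T_lim}
\wt T(z)\to\big(\sqrt{\tau_0}\,Z'/\phi,\ 1-\tau_0/\phi\big).
\end{equation}
This includes the case $\tau_0=0$, since $\tau F_n=O(\tau^\gm)$.

Suppose that $T(z)=0$ along the sequence. Then $\tau_0>0$, and $Z=(0,\tau_0/2)$ is the limit of $\Lambda^t(w)$. Near this interior point $F$ converges uniformly to an injective map. So eventually $z=w$, which completes (i).

In (iii) we have $Z\in b\Sigma$, that is, $|Z'|^2=\phi+\bar\phi-\tau_0$. Hence the limit in \eqref{T_lim} is a unit vector, and $|T(z)|\to1$. Use $F$ as a local coordinate system and let $\vartheta_j=\pa\rho^t/\pa F_j$. By \eqref{F_def},
\begin{equation}\label{Yrho}
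\frac\del{t^2}\,Y\rho=\wt T_n\vartheta_n+\sqrt\tau\sum_{j<n}\wt T_j\vartheta_j .
\end{equation}
By Cramer's rule,
\[
\vartheta_j\,dF_1\wedge\dots\wedge dF_n=dF_1\wedge\dots\wedge dF_{j-1}\wedge\pa\rho^t\wedge dF_{j+1}\wedge\dots\wedge dF_n .
\]
The right side involves only the derivatives of the $F_i$, $i\ne j$, along $\ker\pa\rho^t$. The determinant on the left involves normal derivatives, but by \eqref{MA} it equals $(1+o(1))v_nB^t$, and so it converges to its model value $\phi^{-n-1}$. Lemma \ref{Lem::conv} now shows that $\vartheta_n$ converges to its model value, and that $\vartheta_j=O(\tau^{\gm-1})$ for $j<n$. If $\tau_0>0$, all the $\vartheta_j$ converge to their model values. These values are
\[
\vartheta_j=\ov Z_j\phi\quad(j<n),\qquad\vartheta_n=\phi(|Z'|^2-\phi)=\phi(\bar\phi-\tau_0).
\]
If $\tau_0>0$, then \eqref{Yrho} tends to $|\phi-\tau_0|^2+\tau_0|Z'|^2=|\phi|^2$. If $\tau_0=0$, the sum in \eqref{Yrho} contributes $O(\tau^{\gm-1/2})\to0$, and the limit is again $|\phi|^2$. This proves (iii).
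\end{proof}

\section{Proof of Proposition \ref{Prop::decay}}

We keep the notation of Section 4, with $\del$ small, and assume $(n-1)(1-\gm)<1$. Let $\chi$ be a smooth cut-off with $0\le\chi\le1$, equal to $1$ for $|z-w|\le r$ and to $0$ for $|z-w|\ge2r$. Put
\[
h=|T|^2-1,\qquad m_0=|a|^2-1,\qquad\lambda=M^*a,\qquad q=E\cdot\bar a=\wt E\cdot\bar\lambda .
\]
Then
\begin{equation}\label{h_exp}
h=m_0+2\RE q+|E|^2 .
\end{equation}
The size of $h$ away from $w$ is measured by
\[
m=|m_0|+\del^{1/2}|\lambda'|+\del^\gm .
\]
At this stage we know only that $m\to0$ with $\del$. By \eqref{E_size},
\begin{equation}\label{far}
|f_0|\lesssim\del^{\frac{n+1}2},\qquad|Ef_0|\lesssim\del^{\frac{n+2}2},\qquad|qf_0|\lesssim m\,\del^{\frac{n+1}2}\qquad\text{for }|z-w|\ge r/2 .
\end{equation}
Together with Proposition \ref{Prop::geom}(i), this gives
\begin{equation}\label{shell}
|E|^2\lesssim\del,\qquad|q|+|h|\lesssim m\qquad\text{for }r/2\le|z-w|\le2r .
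\end{equation}
Let $dS$ be the surface measure, and define
\[
I_l=\int_{bD}\chi\,|h|^l\,\frac{\del^n}{\si^{2n}}\,dS,\qquad\beta_l=\int_0^1(x-1)^l\,nx^{n-1}\,dx .
\]
Thus $\beta_l$ is the value of $\int h^l\,d\mu$ for the ball:
\[
\beta_1=\frac n{n+1}-1,\qquad\beta_2=\frac n{n+2}-\frac{2n}{n+1}+1 .
\]

\begin{lemma}\label{Lem::stokes}
There are constants $c,C>0$ such that
\[
\int_D\chi h\,d\mu-\beta_1\ge cI_2-Cm^2\del^n,\qquad\int_D\chi h^2\,d\mu-\beta_2\le CI_3+Cm^3\del^n .
\]
\end{lemma}

\begin{proof}
Let $x=|T|^2$ and $V=Y+\ov Y$. By Lemma \ref{Lem::moments}(i), $\mu$ is the pull-back of $dV/v_n$ under $T$. Hence $\operatorname{div}_\mu V=2n$ and $Vx=2x$. For $l=1,2$ put
\[
\psi_l(x)=\int_1^x(y-1)^l\,ny^{n-1}\,dy,\qquad\varphi_l=\frac{\psi_l(x)}{2nx^n}.
\]
Then $\operatorname{div}_\mu(\varphi_lV)=h^l$ on $\supp\chi\setminus\{w\}$. The flux of $\varphi_lV$ out of the small sphere $|T|=\epsilon$ around $w$ is $\psi_l(\epsilon^2)$, which tends to $-\beta_l$. For small $s>0$, the divergence theorem gives
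\[
\int_{\rho<-s}\chi h^l\,d\mu-\beta_l=\int_{\rho=-s}\chi\,\varphi_l\,\frac{2\RE(Y\rho)}{|\na\rho|}\,|f_0|^2\,dS-\int_{\rho<-s}\varphi_l\,V\chi\,d\mu .
\]

By Proposition \ref{Prop::geom}, on $\{\rho=-s\}\cap\supp\chi$ we have
\[
\RE(Y\rho)|f_0|^2\approx\del^n\si^{-2n},\qquad\varphi_1\approx h^2,\qquad|\varphi_2|\lesssim|h|^3 .
\]
On $\supp d\chi$ we have $|\varphi_l|\lesssim m^{l+1}$ by \eqref{shell}. Cramer's rule and Proposition \ref{Prop::geom}(ii) give there
\[
|Y||f_0|^2\lesssim|\na T|^{n-1}|f_0|\lesssim\del^n\,\del(z)^{(n-1)(\gm-1)},
\]
and the last factor is integrable over $D$. Now let $s\to0$ with $w$ fixed.
\end{proof}

The second moment now forces the image of the boundary to lie close to the sphere.

\begin{lemma}\label{Lem::I2}
We have $m\lesssim\del^\gm$ and $I_2\lesssim\del^{n+2\gm}$.
\end{lemma}

\begin{proof}
Lemma \ref{Lem::moments}(ii) says that $\int_Dh\,d\mu=\beta_1$. By \eqref{h_exp} and \eqref{far}, $\int(1-\chi)|h|\,d\mu\lesssim m\del^{n+1}$. Since $\del\le m$, Lemma \ref{Lem::stokes} yields
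\begin{equation}\label{I2_up}
I_2\le C_0\,m^2\del^n .
\end{equation}

We bound $I_2$ from below on a piece of $bD$ at a small fixed scale $t$, with $\del\ll t$. Choose a unit vector $u\in\C^{n-1}$ with $u\cdot\ov{\lambda'}=|\lambda'|$, and a sign $\pm$ with $\pm m_0\ge0$. The point $Z^0=(\pm\sqrt2\,u,1)$ lies on $b\Sigma$. For a small absolute constant $c_0$, let
\[
\Omega=\{z\in bD:|\Lambda^t(z)-Z^0|<c_0\}.
\]
For small $t$ we have $\chi=1$ and $\si\approx t$ on $\Omega$, and the area of $\Omega$ is $\gtrsim t^n$ by Lemma \ref{Lem::scale}.

By Lemma \ref{Lem::conv} and continuity up to $bD$, the map $F'$ of \eqref{F_def} is uniformly close to $Z'/Z_n$ on $\Lambda^t(\Omega)$ when $t$ and $\del/t$ are small. Hence $\pm\RE(F'\cdot\ov{\lambda'})\ge|\lambda'|$ there. Also $|\wt E_n|+|E|^2\lesssim(\del/t)^\gm$ on $\Omega$. So \eqref{h_exp} gives
\[
\pm h\ge|m_0|+2(\del/t)^{1/2}|\lambda'|-C(\del/t)^\gm\ge m-C_t\del^\gm\quad\text{on }\Omega .
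\]
Therefore
\[
I_2\ge c_1t^{-n}\del^n\,(m-C_t\del^\gm)_+^2,
\]
with $c_1$ independent of $t$. Fix $t$ so small that $c_1t^{-n}\ge4C_0$. Comparison with \eqref{I2_up} gives $m-C_t\del^\gm\le m/2$. This proves the first claim, and the second follows from \eqref{I2_up}.
\end{proof}

\begin{lemma}\label{Lem::I3}
Let $\kappa=2\gm^2/(2\gm+2n-1)$. Then $I_3\lesssim\del^{n+2\gm+\kappa}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem::I2} it suffices to show that $|h(z)|\lesssim\del^\kappa$ for $z\in bD\cap\supp\chi$. If $|z-w|\ge r/2$, this follows from \eqref{shell}, since $\kappa<\gm$.

Let $|z-w|<r/2$, and let $\zeta\in bD$ with $|\zeta-z|\le c\si(z)$. Join $z$ to $\zeta$ as in the Hardy--Littlewood lemma, by moving inward a distance comparable to $|\zeta-z|$, then across, then outward. Along this path $\si\approx\si(z)$, so Proposition \ref{Prop::geom}(ii) gives
\[
|h(\zeta)-h(z)|\lesssim\big(|\zeta-z|/\si(z)\big)^\gm .
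\]
Put $H=|h(z)|\le1$. Then $|h|\ge H/2$ on a surface ball of radius $c'H^{1/\gm}\si(z)$ about $z$. Consequently
\[
\del^{n+2\gm}\gtrsim I_2\gtrsim H^2\,\frac{\del^n}{\si(z)^{2n}}\,\big(H^{1/\gm}\si(z)\big)^{2n-1}\gtrsim\del^nH^{2+\frac{2n-1}\gm},
\]
which is the required bound.
\end{proof}

It remains to use the fourth moment. The functions $T_iT_jf_0$ may have poles far from $w$, so they must be corrected before Lemma \ref{Lem::moments}(iii) can be applied.

\begin{proof}[Proof of Proposition \ref{Prop::decay}]
Define smooth functions on $D$ by
\[
u_{ij}=\big(a_ia_j+a_iE_j+a_jE_i+\chi E_iE_j\big)f_0=\big(T_iT_j-(1-\chi)E_iE_j\big)f_0 .
\]
Then $\dbar u_{ij}=E_iE_jf_0\,\dbar\chi$. Let $\ell(z)=|z-w|^{2n+4}$, and let $v_{ij}$ be the solution of $\dbar v_{ij}=\dbar u_{ij}$ of least norm in $L^2(D,\ell^{-2}dV)$. The weight $2\log\ell$ is plurisubharmonic, and the minimal solution depends linearly on the data. So H\"ormander's estimate \cite{Hor65}, with \eqref{far} and \eqref{shell}, gives
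\[
\|v_{ij}/\ell\|\lesssim\del^{\frac{n+3}2},\qquad\Big\|\sum\bar a_i\bar a_jv_{ij}/\ell\Big\|\lesssim\|q^2f_0\,\dbar\chi\|\lesssim m^2\del^{\frac{n+1}2}.
\]
Near $w$ the function $v_{ij}$ is holomorphic and vanishes to order at least three. Hence $f_{ij}=u_{ij}-v_{ij}$ satisfies the hypothesis of Lemma \ref{Lem::moments}(iii).

Since $\ell\lesssim\si^{n+2}$, \eqref{E_size} and Proposition \ref{Prop::geom}(ii) give
\[
\|\ell f_0\|\lesssim\del^{\frac{n+1}2},\qquad\|\ell(u_{ij}-a_ia_jf_0)\|\lesssim\del^{\frac{n+2}2}.
\]
By the Cauchy--Schwar z inequality, $\big|\sum\langle u_{ij},v_{ij}\rangle\big|\lesssim m^2\del^{n+1}+\del^{n+5/2}$. Thus
\begin{equation}\label{f_u}
\sum\|f_{ij}\|^2=\sum\|u_{ij}\|^2+O\big(m^2\del^{n+1}+\del^{n+5/2}\big).
\end{equation}

Next we claim that, pointwise on $D$,
\begin{equation}\label{u_sum}
\sum|u_{ij}|^2=\big(2|T|^2-1+\chi h^2\big)|f_0|^2+O(m^2\del^{n+1}).
\end{equation}
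Indeed, where $f_0\ne0$,
\[
\sum|u_{ij}|^2-(2|T|^2-1)|f_0|^2=\Big(h^2-2(1-\chi)\RE\big((q+|E|^2)^2\big)+(1-\chi)^2|E|^4\Big)|f_0|^2 .
\]
Where $\chi=1$, this is \eqref{u_sum} with no error. Where $0<\chi<1$, each term on the right is $O(m^2\del^{n+1})$ by \eqref{shell}. Where $\chi=0$, the cubic and quartic terms in $E$ cancel by \eqref{h_exp}, and the right side equals
\[
\big(m_0^2+4m_0\RE q+2m_0|E|^2+2|q|^2\big)|f_0|^2 .
\]
This is $O(m^2\del^{n+1})$ by \eqref{far}, which proves the claim.

By Lemma \ref{Lem::moments}(ii), $\int(2|T|^2-1)\,d\mu=\frac n{n+2}-\beta_2$. Combining Lemma \ref{Lem::moments}(iii), \eqref{f_u}, \eqref{u_sum} and Lemma \ref{Lem::stokes}, we obtain
\[
|W(w)|_g^2\lesssim I_3+m^3\del^n+m^2\del^{n+1}+\del^{n+5/2}\lesssim\del^{n+2\gm+\kappa}+\del^{n+3\gm}+\del^{n+5/2},
\]
where the last step uses Lemmas \ref{Lem::I2} and \ref{Lem::I3}. As $\gm\to1$, the smallest of the three exponents tends to $n+2+\frac2{2n+1}$, which exceeds $n+2+\frac1{2n}$. Taking $\gm$ close to $1$ proves the estimate near $bD$. On compact subsets of $D$ it is trivial.
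\end{proof}

\section{Proof of Theorem \ref{Thm::main}}

Assume (a). We show that $W\equiv0$. Let $\omega$ be the K\"ahler form of $g$. Regard $\Gamma$ as the connection matrix of the Chern connection on $T^{1,0}D$, so that the curvature is $\Theta=\dbar\Gamma$. Write $\Theta=\Theta_0+\Wc$, where the endomorphism-valued $(1,1)$-forms $\Theta_0$ and $\Wc$ correspond to the tensors $-g_{i\bar j}g_{k\bar l}-g_{i\bar l}g_{k\bar j}$ and $W$.

The form $\Theta_0$ is parallel, so the Bianchi identity gives $d^\na\Wc=0$. In particular $\dbar\Wc=0$, and $\tr(\Wc\wedge\Wc)$ is closed. By Lemma \ref{Lem::MA}, $W$ is trace free, so the entries of $\Wc$ are primitive forms. For a primitive $(1,1)$-form $\beta$ and any $(1,1)$-form $\alpha$, the product $\alpha\wedge\beta\wedge\omega^{n-2}$ is a fixed nonzero multiple of $\sum\alpha_{k\bar l}\beta_{l\bar k}\,\omega^n$ in an orthonormal frame. Hence
\begin{equation}\label{CW}
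\tr(\Wc\wedge\Wc)\wedge\omega^{n-2}=c_n|W|_g^2\,\omega^n,\qquad\tr(\Theta_0\wedge\Wc)\wedge\omega^{n-2}=0,
\end{equation}
with $c_n\ne0$.

Let $\chi_s$ be a cut-off depending only on $-\rho/s$, equal to $1$ where $-\rho\ge2s$ and to $0$ where $-\rho\le s$. Let $A_s=\{s\le-\rho\le2s\}$. By Corollary \ref{Cor::bdy} and Proposition \ref{Prop::decay},
\begin{equation}\label{layer}
|d\chi_s|_g\lesssim1,\qquad\int_{A_s}\omega^n\lesssim s^{-n},\qquad\sup_{A_s}|W|_g^2\lesssim s^{\,n+2+\frac1{2n}} .
\end{equation}

\subsection*{Case 1: $n\ge3$}
We have $\omega=d\alpha$, where $\alpha$ is a constant multiple of $\dbar\log B(z,z)$, and $|\alpha|_g\lesssim1$ by Corollary \ref{Cor::bdy}(iii). By \eqref{CW},
\[
c_n|W|_g^2\,\omega^n=d\big(\alpha\wedge\tr(\Wc\wedge\Wc)\wedge\omega^{n-3}\big).
\]
Stokes' theorem and \eqref{layer} give
\[
\int_D\chi_s|W|_g^2\,\omega^n\lesssim\int_{A_s}|W|_g^2\,\omega^n\lesssim s^2 .
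\]

\subsection*{Case 2: $n=2$}
The form $\tr(\Gamma\wedge\Wc)$ is globally defined on $D$ and has type $(2,1)$, so $d$ acts on it as $\dbar$. By \eqref{CW},
\[
d\tr(\Gamma\wedge\Wc)=\tr(\Theta\wedge\Wc)=c_2|W|_g^2\,\omega^2 .
\]
Since $|\Gamma|_g\lesssim1$, Stokes' theorem and \eqref{layer} give
\[
\int_D\chi_s|W|_g^2\,\omega^2\lesssim\int_{A_s}|W|_g\,\omega^2\lesssim s^{-2}s^{2+\frac18}=s^{\frac18}.
\]

\medskip
In both cases, letting $s\to0$ shows that $W\equiv0$. So the Bergman metric of $D$ has constant holomorphic sectional curvature, and it is complete by Corollary \ref{Cor::bdy}. Lu's theorem \cite{Lu66} states that a bounded domain in $\C^n$ whose Bergman metric is complete and has constant holomorphic sectional curvature is biholomorphic to the unit ball. This proves (c). \qed

\end{document}
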